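\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\id}{id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mto}{\dashrightarrow}

\title[Douady spaces of non-algebraic surfaces]{Automorphisms and meromorphic maps of Douady spaces of points on non-algebraic surfaces}
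\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism group of the Douady space of $n$ points on every non-algebraic compact complex surface, K\"ahler or not, as well as all isomorphisms and bimeromorphic maps between such spaces. This is deduced from a description of the dominant meromorphic maps between them.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a compact complex surface $S$ induces an automorphism, called \emph{natural}, of the Douady space $S^{[n]}$ of $n$ points on $S$. Boissi\`ere \cite{Boissiere} proved that $\Aut(S^{[n]})$ and $\Aut(S)$ always have the same dimension and, extending an argument of Beauville \cite{BeauvilleKaehler}, that they coincide for a generic non-algebraic K3 surface. For projective surfaces much more is now known. After work of Boissi\`ere and Sarti \cite{BS} on K3 surfaces, and of Belmans, Oberdieck and Rennemo \cite{BOR} among others, Bansal, Sarkar and Vats \cite{BSV} classified the projective surfaces for which some non-natural automorphism preserves the exceptional divisor. Sarkar \cite{Sarkar} then showed that this divisor is always preserved if the projective surface is neither K3 nor abelian.

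This article treats all the non-algebraic surfaces, including those of class VII, whose classification is not needed. The only non-natural automorphisms that occur are \emph{twists}
$$
\{x_i\}_i\longmapsto\Big\{x_i+\sum_j\big(\varphi(x_j)-\varphi(x_i)\big)\Big\}_i,
$$
where $\varphi$ maps $S$ to a complex torus acting on $S$. For projective surfaces, automorphisms of this kind were found by Sasaki \cite{Sasaki}, Girardet \cite{Girardet} and in \cite{BSV}. For non-algebraic surfaces $S,\Sigma$ and $n,m\geq2$, the main results are these:
\begin{itemize}
\item every isomorphism $S^{[n]}\to\Sigma^{[n]}$ is a twist followed by a natural isomorphism, and if $S$ and $\Sigma$ are minimal, every bimeromorphic map $S^{[n]}\mto\Sigma^{[n]}$ is an isomorphism (Theorem~\ref{th:iso});
\item $\Aut(S^{[n]})\neq\Aut(S)$ in exactly two cases: $S$ is a torus with infinitely many group automorphisms, or $S$ is not a torus and maps onto an elliptic curve that acts faithfully on it (Corollary~\ref{cor:list}). In particular, equality holds for all non-algebraic K3 surfaces and all surfaces of class VII;
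\item a dominant meromorphic map $S^{[n]}\mto\Sigma^{[m]}$ exists only if $m=n$, and it is natural or given by a formula similar to that of a twist, except possibly when $n\leq 4$ and $\Sigma$ is a generalized Kummer surface (Theorem~\ref{th:dominant}). Exceptions do occur for $n=2,3,4$ (Example~\ref{ex:fourier}).
\end{itemize}

The first section collects the definitions. In the second we show that a meromorphic map from a power of a surface to a non-algebraic surface $\Sigma$ cannot be dominant in two variables separately, unless $\Sigma$ is a torus quotient. In the third we lift any dominant map of Douady spaces to a power of a finite cover of $S$, where this result applies. The last section is devoted to automorphisms and to examples.

\section{The Douady space of points on a non-algebraic surface}

\subsection{Notation and definitions}

A \emph{surface} is a compact connected complex manifold of dimension two, and a \emph{torus} is a compact complex torus. For a surface $S$ we denote by $a(S)$ its algebraic dimension, by $p_i\colon S^n\to S$ the projections, by $S^{(n)}=S^n/\kS_n$ the symmetric product and by $S^{[n]}$ the Douady space of subspaces of length $n$. The latter is a compact manifold of dimension $2n$ resolving the singularities of $S^{(n)}$. Its exceptional divisor $E$ is irreducible, and $b_1(S^{[n]})=b_1(S)$. For a group $\Gamma$ we write $\Gamma\wr\kS_n=\Gamma^n\rtimes\kS_n$, and $\Gamma_i$ for the $i$-th factor of $\Gamma^n$.

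A dominant meromorphic map of surfaces $g\colon S\mto\Sigma$ induces a map $g^{[n]}\colon S^{[n]}\mto\Sigma^{[n]}$ of degree $(\deg g)^n$. Such maps are called \emph{natural}.

We use two standard facts. First, a holomorphic map from a product of compact connected manifolds to a torus is a sum of maps of one variable. Second, since the positive-dimensional fibres of a modification of a manifold contain rational curves, we have:
\begin{itemize}
\item[(M)] Let $Y\to U$ be a proper holomorphic map whose fibres contain no rational curve. A meromorphic map from a manifold to $Y$ is holomorphic as soon as its composite with $Y\to U$ is holomorphic.
\end{itemize}

\subsection{Review of non-algebraic surfaces}

Let $S$ be a non-algebraic surface. We refer to \cite[Chapters IV--VI]{BHPV} for the following properties.
\begin{itemize}
\item[(S1)] If $a(S)=0$, then $S$ contains finitely many curves. Its minimal model is a torus without curves, a K3 surface or a surface of class VII. In the last two cases $H^0(S,\Omega^1_S)=0$.
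\item[(S2)] If $a(S)=1$, there is an elliptic fibration $\pi_S\colon S\to C_S$ from which all meromorphic functions come, and every curve of $S$ lies in a fibre. We write $C_S^\circ$ for the set of regular values. The \emph{monodromy} of $S$ is the action of $\pi_1(C_S^\circ)$ on the first cohomology of a fibre. If $S$ is minimal with trivial monodromy, every fibre is a multiple of a smooth elliptic curve; then $S$ has Euler number zero and contains no rational curve.
\item[(S3)] If $b_1(S)$ is even, then $S$ has a non-zero holomorphic $2$-form, and either $S$ has Kodaira dimension one or its minimal model is a torus or a K3 surface.
\item[(S4)] A bimeromorphic map between minimal non-algebraic surfaces is an isomorphism. Indeed, two distinct $(-1)$-curves on a non-algebraic surface are disjoint: otherwise contracting one of them would produce a curve of positive square or a smooth rational curve of square zero, and either forces algebraicity.
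\end{itemize}
The meromorphic functions on $S^n$ are constant if $a(S)=0$, and come from $C_S^n$ if $a(S)=1$. Thus $S^{[n]}$ has algebraic dimension $n\,a(S)$.

\begin{lemma}\label{lem:sub}
If $a(S)=0$, every prime divisor of $S^n$ is of the form $p_i^{-1}(Y)$ for a curve $Y\subset S$. If $a(S)=1$, no proper analytic subset of $S^n$ maps onto $C_S^n$.
\end{lemma}

\begin{proof}
Let $a(S)=0$ and let $D\subset S\times S^{n-1}$ be a prime divisor. If $D$ does not dominate $S^{n-1}$, it is pulled back from $S^{n-1}$ and we use induction. Otherwise its general fibre over $S^{n-1}$ lies in the finite union of the curves of $S$, so $D=p_1^{-1}(Y)$.

Let $a(S)=1$. By (S2), the only analytic subset of $S$ mapping onto $C_S$ is $S$. Applying this in the $(i+1)$-th variable, the others being fixed, we see that an analytic subset of $S^n$ which maps onto $S^i\times C_S^{n-i}$ also maps onto $S^{i+1}\times C_S^{n-i-1}$.
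\end{proof}

\begin{definition}\label{def:quotient}
A non-algebraic surface $\Sigma$ is a \emph{torus quotient} if it is bimeromorphic to $T/H$, where $T$ is a two-dimensional torus and $H\subset\Aut(T)$ is finite. Dividing $T$ by the translations in $H$, we always assume that $H$ contains no non-trivial translation. If $H\neq1$ we call $\Sigma$ a \emph{generalized Kummer surface}.
\end{definition}

In this situation $b_1(\Sigma)$ is even, so $H$ preserves the $2$-form of $T$ by (S3). The linear part of an element $h\neq1$ of $H$ is thus a non-trivial element of finite order of $\mathrm{SL}_2(\IC)$, and \emph{it fixes no non-zero vector}. In particular, the minimal model of a generalized Kummer surface is a K3 surface. If $a(T)=1$, the fibres of $\pi_T$ are the translates of an elliptic curve $J\subset T$, and $H$ acts faithfully both on $H^1(J,\IC)$ and on $C_T=T/J$.

\subsection{Twists}\label{ss:twists}

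Let $S$ be a surface. A compact connected complex subgroup of $\Aut(S)$ acts trivially in the adjoint representation, so it is a central torus of the identity component. Hence there is a largest such subgroup $G_S$; we write its action additively. A subtorus fixing a point acts trivially on all the jets at this point, so it is trivial. The stabilizers of $G_S$ are therefore finite, and that of a very general point is trivial.

Let $\varphi\colon S\to G_S$ be holomorphic and put $\psi(x)=x-n\varphi(x)$. Since $\End(G_S)$ is discrete, there is $\lambda\in\End(G_S)$ such that
\begin{equation}\label{eq:lambda}
\varphi(x+\gamma)=\varphi(x)+\lambda(\gamma)\qquad(x\in S,\ \gamma\in G_S).
\end{equation}
For $\xi\in S^{[n]}$ with cycle $x_1+\dots+x_n$, put $s(\xi)=\sum_j\varphi(x_j)$.

\begin{definition}
If $\psi$ is an automorphism of $S$, the \emph{twist} associated with $\varphi$ is the holomorphic map
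$$
t_\varphi\colon S^{[n]}\to S^{[n]},\qquad t_\varphi(\xi)=\psi(\xi)+s(\xi).
$$
The set of twists is denoted by $\Tw_n(S)$.
\end{definition}

By \eqref{eq:lambda} we have $s\circ t_\varphi=s$, so $\zeta\mapsto\psi^{-1}(\zeta-s(\zeta))$ is a left inverse of $t_\varphi$. Hence $t_\varphi$ is an automorphism. It preserves $E$, it is the identity if $\varphi$ is constant, and it is covered by the automorphism
\begin{equation}\label{eq:tau}
\tau_\varphi\colon S^n\to S^n,\qquad \tau_\varphi(x)_i=x_i+\sum_j\big(\varphi(x_j)-\varphi(x_i)\big),
\end{equation}
which commutes with $\kS_n$ and fixes the small diagonal pointwise.

\section{Study of maps of several variables}

\subsection{Preliminaries on the degree}

A \emph{Gauduchon form} on a surface $X$ is a positive $(1,1)$-form $\omega$ with $\partial\bar\partial\omega=0$. These forms constitute a convex cone. By \cite{Gauduchon} this cone is not empty, and for $\omega$ in it, the real $4$-forms of integral zero are exactly the forms $i\partial\bar\partial u\wedge\omega$ with $u$ a real function.

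If $\eta$ is a closed real $1$-form, $c(\eta)=i\,d\eta^{1,0}$ is a real exact $(1,1)$-form, and
$$
\deg_\omega\eta=\int_Xc(\eta)\wedge\omega
$$
defines a linear form on $H^1(X,\IR)$. Up to a constant, it is the Gauduchon degree of flat line bundles (see \cite{LT}). We include the proof of the properties that we need.

\begin{lemma}\label{lem:sign}
The sign (positive, negative or zero) of $\deg_\omega\eta$ does not depend on $\omega$, and it is preserved by pull-back under a surjective holomorphic map of surfaces. If $b_1(X)$ is odd, there are classes of positive degree.
\end{lemma}

\begin{proof}
Suppose that $\deg_\omega\eta=0$. After adding an exact form to $\eta$ we have $c(\eta)\wedge\omega=0$. Then $c(\eta)$ is anti-self-dual and exact, so $\|c(\eta)\|^2=-\int_X c(\eta)^2=0$. Thus the kernel of $\deg_\omega$ is the space of classes of real parts of closed holomorphic $1$-forms. This space does not depend on $\omega$, so by convexity neither does the sign. It has even dimension, because a non-zero closed holomorphic $1$-form cannot have exact real part; this gives the last assertion.

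Let $p\colon X'\to X$ be a surjective map of surfaces. It preserves the kernel just described. If $\omega'$ is a Gauduchon form on $X'$, so is $p^*\omega+\varepsilon\omega'$ for $\varepsilon>0$, and the corresponding degree of $p^*\eta$ tends to $\deg(p)\deg_\omega\eta$ as $\varepsilon\to0$. So non-zero signs are preserved too.
\end{proof}

\subsection{Essential variables}

Let $X$ and $\Sigma$ be surfaces, with $\Sigma$ non-algebraic, and let $F\colon X^n\mto\Sigma$ be dominant.

\begin{definition}
The variable $x_i$ is \emph{essential} for $F$ if the partial differential $\partial_iF$ has rank two at a general point.
\end{definition}

If $\partial_iF$ has generic rank one, varying $x_i$ alone produces a compact curve through a general point of $\Sigma$. By (S1) and (S2), a variable $x_i$ is therefore non-essential if and only if
\begin{equation}\label{eq:noness}
\begin{cases}
F\text{ does not depend on }x_i,&\text{when }a(\Sigma)=0,\\
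\pi_\Sigma\circ F\text{ does not depend on }x_i,&\text{when }a(\Sigma)=1.
\end{cases}
\end{equation}
In particular at least one variable is essential. Hence $X$ dominates $\Sigma$, and $a(X)=a(\Sigma)$.

\begin{proposition}\label{prop:essential}
If $F$ has two essential variables, then $\Sigma$ is a torus quotient.
\end{proposition}

\begin{proof}
Giving general values to the other variables, we may assume that $n=2$. We may also assume that $X$ is minimal.

\emph{Step 1: $b_1(\Sigma)$ is even.} Suppose not, and take $\eta\in H^1(\Sigma,\IR)$ of positive degree. Let $Y\to X^2$ be a smooth modification on which $F$ is holomorphic. Since $H^1(Y,\IR)=H^1(X^2,\IR)$, we can write
$$
F^*\eta=p_1^*\eta_1+p_2^*\eta_2,\qquad\eta_1,\eta_2\in H^1(X,\IR).
$$
A general fibre of $p_2\colon Y\to X$ is a surface, mapped onto $X$ by $p_1$ and onto $\Sigma$ by $F$. By Lemma~\ref{lem:sign}, $\eta_1$ has positive degree. The same holds for $\eta_2$. Let $Z$ be the connected component through a general point of $Y$ of the fibre of $F$. It is a surface, and both $p_1$ and $p_2$ map it onto $X$, because $\partial_1F$ and $\partial_2F$ are invertible at this point. On $Z$, the zero class $F^*\eta$ is then a sum of two classes of positive degree, which is absurd.

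\emph{Step 2: $\Sigma$ does not have Kodaira dimension one.} For $\sigma\in H^0(\Sigma,K_\Sigma^{\otimes r})$, the pull-back $F^*\sigma$ is a holomorphic section of $(\Omega^2_{X^2})^{\otimes r}$. Its component in $p_1^*K_X^{\otimes r}$ is pulled back from $X$. In other words, $F(\cdot,x_2)^*\sigma$ does not depend on $x_2$. If $h$ is the ratio of two such sections $\sigma$, then $h\circ F$ does not depend on $x_2$. As $x_2$ is essential, $h$ is constant.

\emph{Step 3: holomorphic $1$-forms on $X$.} By Step 1 there is a holomorphic $2$-form $\sigma\neq0$ on $\Sigma$. Fix a general point $(x_1,x_2)$. For $v\in T_{x_2}X$, contracting $F^*\sigma$ with $v$ along $X\times\{x_2\}$ gives a holomorphic $1$-form $\alpha_v$ on $X$, and
$$
\alpha_v(w)=\sigma\big(\partial_2F(v),\partial_1F(w)\big)\qquad(w\in T_{x_1}X).
$$
So the global holomorphic $1$-forms span the cotangent space of $X$ at a general point.

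\emph{Step 4: the case $a(\Sigma)=0$.} By Step 3 and (S1), $X$ is a torus without curves. By purity of the branch locus, the Galois closure of a dominant map $X\mto\Sigma$ is bimeromorphic to an unramified cover of $X$, hence to a torus $T$. The Galois group acts holomorphically on $T$, with quotient bimeromorphic to $\Sigma$.

\emph{Step 5: the case $a(\Sigma)=1$.} By Step 3, some holomorphic $1$-form on $X$ is non-zero on a general fibre of $\pi_X$. Like every holomorphic $1$-form on a surface it is closed, and together with its conjugate it spans the first cohomology of this fibre. So $X$ has trivial monodromy.

The map $F$ covers a dominant rational map $\beta\colon C_X^2\mto C_\Sigma$. Choose a dense Zariski open set $U\subset(C_X^\circ)^2$ on which $\beta$ is holomorphic with values in $C_\Sigma^\circ$. Over $U$, the map $F$ is holomorphic by (M), and it sends a general fibre onto a fibre since $x_1$ is essential. Hence $\beta^*R^1\pi_{\Sigma*}\IC$ injects into a constant local system on $U$, and is constant. As $\beta_*\pi_1(U)$ has finite index in $\pi_1(C_\Sigma^\circ)$, the monodromy group of $\Sigma$ is finite. Moreover $\beta$ lifts to the Galois cover $C'\to C_\Sigma$ defined by the kernel of the monodromy.

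Thus $F$ lifts to a map, again with two essential variables, to the minimal model $\Sigma'$ of $\Sigma\times_{C_\Sigma}C'$. By Steps 1 and 2 applied to this lift, and by (S3), $\Sigma'$ is a torus or a K3 surface. Its monodromy is trivial, so its Euler number is zero and it is a torus. The Galois group of $C'\to C_\Sigma$ acts on $\Sigma'$ with quotient bimeromorphic to $\Sigma$.
\end{proof}

\begin{remark}
This proposition is in the spirit of the theorem of Hwang, Kebekus and Peternell \cite{HKP} on deformations of surjective morphisms. When $a(\Sigma)=0$ it is also closely related to the model-theoretic dichotomy for simple compact complex manifolds (see \cite{PS}). We do not use these results.
\end{remark}

\section{Dominant maps between Douady spaces}

In this section $S$ and $\Sigma$ are surfaces, $\Sigma$ is non-algebraic, $m\geq2$, and
$$
f\colon S^{[n]}\mto\Sigma^{[m]}
$$
is a dominant meromorphic map, so that $m\leq n$. In the proofs we may assume that $S$ and $\Sigma$ are minimal.

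Let us check that $a(S)=a(\Sigma)$. The surface $S$ is not algebraic, since a meromorphic image of a Moishezon space is Moishezon. If $a(S)=0$, clearly $a(\Sigma)=0$. If $a(\Sigma)=0$, no compact curve passes through a general point of $\Sigma^{(m)}$. Were $a(S)=1$, the induced map $S^n\mto\Sigma^{(m)}$ would contract the general fibres of $S^n\to C_S^n$, which are products of curves. It would factor through $C_S^n$, and be constant for the same reason.

\subsection{Lifting to a product}

If $\Sigma$ is a torus quotient, we take $T,H$ as in Definition~\ref{def:quotient} and put $\Sigma'=T$. Otherwise we put $\Sigma'=\Sigma$ and $H=1$. With $W=H\wr\kS_m$, the space $\Sigma^{[m]}$ is bimeromorphic to $\Sigma'^m/W$.

\begin{proposition}\label{prop:lift}
There are a minimal surface $X$, a finite group $\Gamma\subset\Aut(X)$ with $X/\Gamma$ bimeromorphic to $S$, a dominant meromorphic map
$$
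\Phi=(\Phi_1,\dots,\Phi_m)\colon X^n\mto\Sigma'^m
$$
lifting $f$, and a homomorphism $\theta\colon\Gamma\wr\kS_n\to W$ such that $\Phi\circ\gamma=\theta(\gamma)\circ\Phi$ for all $\gamma$. If $a(S)=1$, then $\Phi$ maps a general fibre of $X^n\to C_X^n$ onto a fibre of $\Sigma'^m\to C_{\Sigma'}^m$.
\end{proposition}

\begin{proof}
Let $f'\colon S^n\mto\Sigma'^m/W$ be induced by $f$. Pulling back $\Sigma'^m\to\Sigma'^m/W$ gives a $W$-covering of a dense Zariski open subset of $S^n$. It suffices to find $X$ such that this covering becomes trivial over a dense Zariski open subset of $X^n$. Indeed, a component of the fibre product is then the graph of a lift $\Phi$. Two lifts differ by a unique element of $W$, which defines $\theta$.

Suppose that $a(S)=0$, and let $S^\circ$ be the complement of the curves of $S$. The covering extends to a finite normal cover of $S^n$, which is unramified over $(S^\circ)^n$ by purity and Lemma~\ref{lem:sub}. So it is given by a homomorphism $\pi_1(S^\circ)^n\to W$. Choose a normal subgroup $N\subset\pi_1(S^\circ)$ of finite index such that $N^n$ lies in the kernel. By the Grauert--Remmert theorem, $N$ defines a finite ramified Galois cover of $S$. We take for $X$ its smooth minimal model, on which the Galois group acts by (S4).

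Suppose that $a(S)=1$, and put $B=C_{\Sigma'}^m/W$. The group $W$ acts faithfully on $C_{\Sigma'}^m$. Over a dense Zariski open set $B^\circ\subset B$, the map $C_{\Sigma'}^m\to B$ is thus an unramified $W$-covering, of which $\Sigma'^m\to\Sigma'^m/W$ is the pull-back, and $\Sigma'^m/W\to B$ is a smooth family of products of $m$ elliptic curves. Let $\cL$ be the local system of their first cohomology groups. Consider a loop of $B^\circ$ with monodromy $w\in W$ in the covering. It permutes the $m$ summands of the stalk of $\cL$ according to the image of $w$ in $\kS_m$. When $\Sigma'=T$, it acts on this stalk through the faithful action of $W$ on $H^1(J,\IC)^m$. In both cases,
\begin{equation}\label{eq:loop}
\text{a loop which acts trivially on $\cL$ has $w=1$.}
\end{equation}

The map $f'$ covers a dominant rational map $\beta\colon C_S^n\mto B$. Choose a dense Zariski open set $U\subset(C_S^\circ)^n$ on which $\beta$ is holomorphic with values in $B^\circ$. Over $U$, the map $f'$ is holomorphic by (M). It is affine on the fibres, with constant rank. We claim that it is surjective on the fibres. Take an irreducible subvariety $Q\subset C_S^n$ of dimension $m$ which meets $U$ and dominates $B$. The closure of the image under $f'$ of the part of $S^n$ over $Q\cap U$ is an analytic subset mapping onto $B$. By Lemma~\ref{lem:sub}, applied to its preimage in $\Sigma'^m$, it is all of $\Sigma'^m/W$. As $\dim Q=m$, the images of the fibres have dimension $m$. This proves the claim, and also the last assertion of the proposition.

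Consequently $\beta^*\cL$ injects into the local system of first cohomology groups of the fibres of $S^n\to C_S^n$, which is defined on all of $(C_S^\circ)^n$. By \eqref{eq:loop}, the monodromy $\pi_1(U)\to W$ factors through the surjection $\pi_1(U)\to\pi_1(C_S^\circ)^n$. Choose a normal subgroup $N\subset\pi_1(C_S^\circ)$ of finite index with $N^n$ in the kernel, and let $C'\to C_S$ be the corresponding ramified cover. We take for $X$ the smooth minimal model of $S\times_{C_S}C'$.
\end{proof}

We denote by $\bar\theta\colon\Gamma\wr\kS_n\to\kS_m$ the composite of $\theta$ with the projection $W\to\kS_m$.

\subsection{Linearization for torus quotients}\label{ss:linear}

Suppose here that $\Sigma'=T$, so that $\Phi$ is holomorphic, and put $d=2-a(S)$. For $Y=X$ or $T$, let $V_Y$ be $H^0(Y,\Omega^1_Y)$ if $d=2$, and its quotient by the forms vanishing on the smooth fibres of $\pi_Y$ if $d=1$. We have $\dim V_T=d$ and $\dim V_X\leq d$. For $d=2$ the inequality comes from (S1). For $d=1$ it holds because a closed holomorphic $1$-form vanishing on one smooth fibre has zero periods on all of them, and so vanishes on all of them.

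By Proposition~\ref{prop:lift}, pulling back forms gives an injection
\begin{equation}\label{eq:inj}
\Phi^*\colon V_T^{\oplus m}\hookrightarrow V_X^{\oplus n}
\end{equation}
of representations of $\Gamma\wr\kS_n$. This group acts on the left-hand side through $\theta$, and $W$ acts faithfully there.

\begin{lemma}\label{lem:reflection}
If $\gamma$ is a transposition of $\kS_n$ or lies in some $\Gamma_i$, then $\bar\theta(\gamma)$ is the identity or a transposition.
\end{lemma}

\begin{proof}
The rank of $\gamma-\id$ on $V_X^{\oplus n}$ is at most $d$. If $\bar\theta(\gamma)$ has $c$ cycles, the fixed space of $\theta(\gamma)$ in $V_T^{\oplus m}$ has dimension at most $cd$. Hence $(m-c)d\leq d$.
\end{proof}

\subsection{Description of the dominant maps}

\begin{theorem}\label{th:dominant}
Let $\Sigma$ be a non-algebraic surface, let $m\geq 2$ and let $f\colon S^{[n]}\mto\Sigma^{[m]}$ be a dominant meromorphic map. If $\Sigma$ is a generalized Kummer surface, assume that $n\geq5$. Then $m=n$, and either $f$ is natural or
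\begin{equation}\label{eq:formula}
f(\{x_i\}_i)=\Big\{q\Big(g(x_i)+\sum_j\varphi(x_j)\Big)\Big\}_i.
\end{equation}
Here $g\colon S\to R$ is a holomorphic map to a surface $R$ without rational curves, $\varphi\colon S\to G_R$ is a non-constant holomorphic map, and $q\colon R\mto\Sigma$ is dominant. In particular, $f$ is natural if $H^0(S,\Omega^1_S)=0$.
\end{theorem}

\begin{proof}
\emph{First case: $\Sigma$ is not a torus quotient.} By Proposition~\ref{prop:essential}, each $\Phi_k$ has exactly one essential variable $x_{i(k)}$. The map $k\mapsto i(k)$ is equivariant under $\Gamma\wr\kS_n$, hence surjective. As $m\leq n$, it is bijective. After renumbering the $\Phi_k$, the homomorphism $\bar\theta$ is the projection onto $\kS_n$. So $\Phi_1$ descends to a map $F\colon S^n\mto\Sigma$, symmetric in $x_2,\dots,x_n$, whose only essential variable is $x_1$. The other components of $f$ are obtained from $F$ by permuting the variables. If $F$ depends only on $x_1$, then $f$ is natural. By \eqref{eq:noness}, this settles the case $a(\Sigma)=0$.

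Let $a(\Sigma)=1$. By \eqref{eq:noness} we have $\pi_\Sigma\circ F=\beta\circ\pi_S\circ p_1$ for a non-constant map $\beta\colon C_S\to C_\Sigma$. Put $U=C_S^\circ\cap\beta^{-1}(C_\Sigma^\circ)$. By (M), $F$ is holomorphic on $\pi_S^{-1}(U)\times S^{n-1}$. For $c\in U$, let $J_c$ be the group of translations of the elliptic curve $\pi_\Sigma^{-1}(\beta(c))$. Let $\alpha\colon S\to\Alb(S)$ be the Albanese map, with $\alpha(o)=0$ for some $o\in S$. For $x_1$ over $c\in U$, the symmetry of $F$ gives
$$
F(x_1,\dots,x_n)=F(x_1,o,\dots,o)+\ell_{x_1}\Big(\sum_{j\geq2}\alpha(x_j)\Big)
$$
for a homomorphism $\ell_{x_1}\colon\Alb(S)\to J_c$. This homomorphism is determined by its action on integral first homology, which is locally constant in $x_1$. So it depends only on $c$, and its kernel does not depend on $c$. If it is zero, $f$ is natural.

Otherwise the quotient $G$ of $\Alb(S)$ by this kernel is an elliptic curve, identified with $J_c$ for every $c\in U$. Let $\varphi\colon S\to G$ be induced by $\alpha$; it is surjective. Let $R$ be the smooth minimal model of $\Sigma\times_{C_\Sigma}C_S$, with its projection $q\colon R\mto\Sigma$. This surface is non-algebraic, and $G$ acts simply transitively on its fibres over $U$. Its monodromy is thus trivial, so it contains no rational curve. The lift $\widetilde F=(F,\pi_S\circ p_1)\colon S^n\to R$ of $F$ is therefore holomorphic. The image of the map
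$$
S\times S^{n-1}\times S^{n-1}\to G\times R\times R,\qquad
(x,y,z)\mapsto\Big(\sum_j\big(\varphi(z_j)-\varphi(y_j)\big),\widetilde F(x,y),\widetilde F(x,z)\Big)
$$
is an irreducible analytic subset, equal over $U$ to the graph of the action of $G$. So the action extends meromorphically to $R$, and then holomorphically by (M). Hence $G\subset G_R$, and \eqref{eq:formula} holds with $g(x)=\widetilde F(x,o,\dots,o)-\varphi(x)$.

\emph{Second case: $\Sigma$ is a torus quotient.} We first show that $m=n$ and that, after renumbering, $\bar\theta$ is the projection onto $\kS_n$. Recall that $\IC^n$ is the sum of the trivial representation of $\kS_n$ and of an irreducible representation of dimension $n-1$, which stays irreducible on the alternating group $\kA_n$ for $n\geq4$. Recall also that an automorphism of $\kS_n$ which preserves transpositions is inner.

Suppose that $H=1$. The diagonal copy of $V_T$ in \eqref{eq:inj} is fixed pointwise by $\Gamma\wr\kS_n$, so $\dim V_X^\Gamma\geq d$. Hence $\Gamma$ acts trivially on $V_X$, and $\theta(\Gamma^n)=1$. Comparing multiplicities in \eqref{eq:inj}, we see that the permutation representation $\IC^m$ of $\kS_n$ embeds in $\IC^n$. It contains the trivial representation and $m\geq2$, so it is all of $\IC^n$. Thus $m=n$ and $\bar\theta|_{\kS_n}$ is an automorphism, which is inner by Lemma~\ref{lem:reflection}.

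Suppose that $H\neq1$, so that $n\geq5$. If $\bar\theta|_{\kS_n}$ were not injective, $\kA_n$ would preserve each summand $V_T$ in \eqref{eq:inj}. As $d<n-1$, it would act trivially on each of them. This is impossible, since $m\geq2$ and the invariants of $\kA_n$ in $V_X^{\oplus n}$ have dimension at most $d$. Hence $m=n$ and, by Lemma~\ref{lem:reflection}, we may renumber so that $\bar\theta|_{\kS_n}=\id$. Then $\bar\theta(\Gamma_i)$ centralizes the stabilizer of $i$ in $\kS_n$, so it is trivial.

In both situations, the stabilizer $\Gamma^n\rtimes\kS_{n-1}$ of the index $1$ acts on $\Phi_1\colon X^n\to T$ through a homomorphism $\theta_1$ to $H$. Write $\Phi_1(x)=\sum_ju_j(x_j)$. If $u_2,\dots,u_n$ are constant, $f$ is natural. Otherwise, by equivariance, none of them is constant, and we claim that $\theta_1$ is trivial. We may assume that $H\neq1$ and $n\geq5$. Let $\gamma$ be a transposition of $\kS_{n-1}$ or an element of some $\Gamma_i$. It leaves untouched some variable $x_l$ with $l\geq2$. Differentiating $\Phi_1\circ\gamma=\theta_1(\gamma)\circ\Phi_1$ with respect to $x_l$, we find that the linear part of $\theta_1(\gamma)$ fixes the image of $du_l$. So $\theta_1(\gamma)=1$, and the claim follows.

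Thus $\Phi_1$ descends to a map $S^n\to T$, holomorphic by (M) and symmetric in $x_2,\dots,x_n$. It can be written $g(x_1)+\sum_{j=1}^n\varphi(x_j)$ with $\varphi$ non-constant. This is \eqref{eq:formula} with $R=T$.
\end{proof}

\begin{remark}
We do not list the dominant maps in the excluded case, where $\Sigma$ is a generalized Kummer surface and $n\leq4$. Proposition~\ref{prop:lift} still shows that they are induced by maps $X^n\to T^m$ which are sums of holomorphic maps of one variable.
\end{remark}

\subsection{The special case of K3 surfaces}

\begin{proposition}\label{prop:K3}
Let $S$ be a K3 surface, $\Sigma$ a non-algebraic surface, $m\geq2$, and let $f\colon S^{[n]}\mto\Sigma^{[m]}$ be dominant. If $n\geq3$, or if $f$ is bimeromorphic, then $m=n$ and $f$ is natural.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:dominant} we may assume that $\Sigma$ is a minimal generalized Kummer surface, hence a K3 surface. Let $\sigma_S,\sigma_\Sigma$ be symplectic forms. It suffices to show that $m=n$ and that $f$ lifts to a meromorphic map $(F_1,\dots,F_n)\colon S^n\mto\Sigma^n$. Indeed, $F_k^*\sigma_\Sigma=\sum_jc_{kj}\,p_j^*\sigma_S$ is then non-zero with square zero. So exactly one $c_{kj}$ is non-zero, and $F_k$ depends on this variable $x_j$ only. After renumbering, $f(\{x_j\}_j)=\{g_j(x_j)\}_j$, and the symmetry in the $x_j$ forces all the $g_j$ to be equal.

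Let $n\geq3$; we use the notation of \S\ref{ss:linear}. As $b_1(S)=0$, we have $V_X^\Gamma=0$. The projection of $V_X^{\oplus n}$ onto its $i$-th summand is therefore the identity minus the average over $\Gamma_i$, and it preserves every subrepresentation. If $x_i$ is essential for $\Phi_1$, this projection is injective on $\Phi_1^*V_T$, hence maps it onto $V_X$. So $\dim V_X=d$ and $\Phi_1^*V_T$ generates the representation $V_X^{\oplus n}$. It follows that the orbit of the index $1$ under $\bar\theta$ has at least $n$ elements. Thus $m=n$ and the image of $\bar\theta$ is transitive. It is generated by transpositions (Lemma~\ref{lem:reflection}), so it is $\kS_n$.

The groups $M_i=\bar\theta(\Gamma_i)$ are conjugate and commute with each other. They generate a normal subgroup $M$ of $\kS_n$, in which each $M_i$ is normal. If they were non-trivial they would contain transpositions, so we would get $M=\kS_n$ and then $M_1=M_2=\kS_n$. This is impossible since $\kS_n$ is not abelian. Hence $\bar\theta(\Gamma^n)=1$, and $\Phi$ induces the required lift.

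Let now $n=m=2$ and let $f$ be bimeromorphic. Then $f$ is an isomorphism in codimension one, and it preserves the Beauville--Bogomolov form \cite[\S2]{Huybrechts}. For this form we have an orthogonal decomposition $H^2(S^{[2]},\IZ)=H^2(S,\IZ)\oplus\IZ\delta$, with $\delta^2=-2$ and $[E]=2\delta$ \cite{Beauvillec1nul}. We claim that $E$ is the only prime divisor of square $-8$.

For an irreducible curve $Y\subset S$, the divisor $D_Y$ of subspaces meeting $Y$ has square $Y^2\in\{0,-2\}$. If $a(S)=0$, these are all the prime divisors other than $E$, by Lemma~\ref{lem:sub}. Suppose that $a(S)=1$, and let $e$ be the class of a fibre of $\pi_S$. By the same lemma, and since $S^2\to C_S^2$ is equidimensional, every prime divisor $D$ of $S^{[2]}$ maps onto a curve $Q$ of $C_S^{(2)}=\IP^2$. There are three possibilities.
\begin{itemize}
\item If $Q=c+C_S$ for some $c\in C_S$, then $D$ is some $D_Y$.
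\item If $Q$ is the diagonal conic, then $D$ is $E$ or the closure $Z$ of the set of pairs of distinct points in a common smooth fibre. Near a double point on a smooth fibre, let $u,v$ be the differences of the coordinates of the two points, with $u$ coming from $C_S$. The conic has equation $u^2=0$. At a general point of $E$, the functions $u^2$ and $v/u$ are part of a coordinate system, whereas at a general point of $Z$ the function $u$ is. The conic thus pulls back to $E+2Z$, so $[Z]=e-\delta$ has square $-2$.
\item Otherwise the general fibre over $Q$ is irreducible, and $D$ is the whole preimage of $Q$. Its class is proportional to $e$ and has square zero.
\end{itemize}
This proves the claim, which holds for $\Sigma$ too. So $f$ matches the exceptional divisors. It induces an isomorphism between their complements, after removing analytic subsets of codimension at least two. The preimages of these open sets in $S^2$ and $\Sigma^2$ are simply connected, so $f$ lifts to them. The lift is meromorphic on $S^2$, since the closure of its graph is a component of the preimage of the graph of $S^{(2)}\mto\Sigma^{(2)}$.
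\end{proof}

\section{The automorphism group}

\subsection{Isomorphisms and bimeromorphic maps}

\begin{theorem}\label{th:iso}
Let $S$ be a non-algebraic surface, $\Sigma$ any surface, and $n\geq2$.
\begin{enumerate}
\item If $S$ and $\Sigma$ are minimal, every bimeromorphic map $S^{[n]}\mto\Sigma^{[n]}$ is an isomorphism.
\item Every isomorphism $S^{[n]}\to\Sigma^{[n]}$ can be written uniquely as $g^{[n]}\circ t$, with $g\colon S\to\Sigma$ an isomorphism and $t\in\Tw_n(S)$. If $S$ is not minimal, then $t=\id$.
\end{enumerate}
In particular $\Aut(S^{[n]})=\Tw_n(S)\rtimes\Aut(S)$.
\end{theorem}

\begin{proof}
Let $f\colon S^{[n]}\mto\Sigma^{[n]}$ be bimeromorphic. Then $a(\Sigma)=a(S)$ and $b_1(\Sigma)=b_1(S)$.

\emph{Suppose that $S$ and $\Sigma$ are minimal.} We show that $f=g^{[n]}\circ t$ as in (2), which also proves (1). If $f$ is natural, it comes from a map of degree one, and we conclude by (S4). If one of the surfaces is K3, both are, and $f$ is natural by Proposition~\ref{prop:K3}. So we may assume that neither surface is K3 and that neither $f$ nor $f^{-1}$ is natural.

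By Theorem~\ref{th:dominant}, $f$ is given by \eqref{eq:formula}. Define
$$
\Psi\colon S^n\to R^n,\qquad\Psi(x)_i=g(x_i)+\sum_j\varphi(x_j).
$$
Then $1=\deg f=(\deg q)^n\deg\Psi$. By (S4), $q$ identifies $R$ with $\Sigma$, which therefore contains no rational curve. The same argument for $f^{-1}$ shows that $S$ contains none. So $\Psi$ is an isomorphism by (M). It commutes with $\kS_n$, so it induces an isomorphism $x\mapsto g(x)+n\varphi(x)$ of the small diagonals. Identifying $S$ with $\Sigma$ in this way, we have $g(x)=x-n\varphi(x)$. It remains to see that $g$ is an automorphism, for then $f=t_\varphi$.

With $\lambda$ as in \eqref{eq:lambda}, we have $g(x+\gamma)=g(x)+(1-n\lambda)(\gamma)$ for $\gamma\in G_S$. If $(1-n\lambda)(\gamma)=0$, then
$$
\Psi(x_1+\gamma,x_2-\gamma,x_3,\dots,x_n)=\Psi(x_1,\dots,x_n)
$$
for all $x$, so $\gamma=0$. Hence $1-n\lambda$ is an automorphism of $G_S$. The map $g$ sends every orbit of $G_S$ to itself, and it is bijective on the free orbits. So it has degree one, and it is an automorphism by (S4).

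\emph{Suppose that $f$ is an isomorphism and that $S,\Sigma$ are not both minimal.} Let $S_0,\Sigma_0$ be the minimal models, and $P\subset S_0$, $P'\subset\Sigma_0$ the images of the contracted curves. By the first part, $f$ induces a map $g^{[n]}\circ t_\varphi\colon S_0^{[n]}\to\Sigma_0^{[n]}$, covered by the isomorphism $F_0=g^n\circ\tau_\varphi\colon S_0^n\to\Sigma_0^n$. The map $g^{[n]}\circ t_\varphi$ matches the exceptional divisors. So does $f$, since a general non-reduced subspace avoids the contracted curves.

Let $F\colon S^n\mto\Sigma^n$ be the bimeromorphic map induced by $F_0$. Outside the diagonals, it lifts the isomorphism $f$ through unramified coverings. So it is an isomorphism in codimension one. It therefore matches the divisors contracted in $S_0^n$ with those contracted in $\Sigma_0^n$, and
$$
F_0\Big(\bigcup_ip_i^{-1}(P)\Big)=\bigcup_ip_i^{-1}(P').
$$
In particular $P$ contains a point $p$, and some coordinate of $\tau_\varphi$ is constant on $\{x_1=p\}$.

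If it is the first coordinate, then $\varphi$ is constant by \eqref{eq:tau}, because stabilizers are finite. Otherwise, by symmetry, all of the last $n-1$ coordinates are constant on $\{x_1=p\}$. This forces $n=2$ and $x+\varphi(p)-\varphi(x)=p$ for all $x\in S_0$. Then $x=p+\varphi(x)-\varphi(p)$ for all $x$, and \eqref{eq:tau} shows that $\tau_\varphi$ is the transposition. In both cases $t_\varphi=\id$, and $g^n\colon S^n\mto\Sigma^n$ is an isomorphism in codimension one. So neither $g\colon S\mto\Sigma$ nor its inverse contracts a curve. Hence $g$ is an isomorphism and $f=g^{[n]}$.

Finally, $g^{[n]}\circ t$ descends to the symmetric products and induces $g$ on their small diagonals. This gives the uniqueness. For $\Sigma=S$ it gives a retraction $\Aut(S^{[n]})\to\Aut(S)$ with kernel $\Tw_n(S)$.
\end{proof}

\subsection{The group of twists}

For a torus $S$, let $\Aut(S,0)$ denote the group of units of $\End(S)$.

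\begin{proposition}\label{prop:twists}
Let $S$ be a non-algebraic surface and $n\geq2$.
\begin{enumerate}
\item If $S$ is a torus, $\Tw_n(S)$ is isomorphic to $\{u\in\Aut(S,0)\mid u\in1+n\End(S)\}$ for $n\geq3$, and to the quotient of this group by $\pm1$ for $n=2$.
\item If $G_S$ is an elliptic curve, then $a(S)=1$ and $\Tw_n(S)\cong\Hom(\Jac(C_S),G_S)$.
\item In all other cases $\Tw_n(S)$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Stabilizers being finite, $\dim G_S\leq2$, with equality only if $S$ is a torus. This gives (3). In the other cases, note that $\tau_\varphi$ depends only on $\varphi$ modulo constants. Moreover $t_\varphi=\id$ if and only if $\tau_\varphi$ is a permutation, necessarily central in $\kS_n$.

If $S$ is a torus, we can take $\varphi\in\End(S)$, subject to $u=1-n\varphi$ being a unit. The map $\tau_\varphi$ multiplies the differences $x_i-x_j$ by $u$, so composition of these maps corresponds to multiplication of the units. It is the identity if and only if $u=1$, and for $n=2$ it is the transposition if and only if $u=-1$.

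If $G_S$ is an elliptic curve, its orbits are curves covering $S$. So $a(S)=1$ and the orbits are the fibres of $\pi_S$. Every $\varphi\colon S\to G_S$ factors through $C_S$ by (S2), so it is constant on the orbits. Then $x\mapsto x-n\varphi(x)$ has inverse $x\mapsto x+n\varphi(x)$, and $\tau_\varphi\circ\tau_{\varphi'}=\tau_{\varphi+\varphi'}$. As $\tau_\varphi$ covers the identity of $C_S^n$, it is a permutation only if it is the identity, that is, only if $\varphi$ is constant.
\end{proof}

\begin{corollary}\label{cor:list}
Let $S$ be a non-algebraic surface and $n\geq2$. Then $\Aut(S^{[n]})=\Aut(S)$, except in the following two cases, where $\Aut(S)$ has countably infinite index:
\begin{itemize}
\item $S$ is a torus and $\Aut(S,0)$ is infinite;
\item $S$ is not a torus, and there are an elliptic curve $G$ acting faithfully on $S$ and a non-constant holomorphic map $S\to G$.
\end{itemize}
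\end{corollary}

\begin{proof}
Only tori need an argument. The congruence subgroup in Proposition~\ref{prop:twists} has finite index in $\Aut(S,0)$, so it is infinite if $\Aut(S,0)$ is. Let $u$ be an element of finite order in it. By Minkowski's lemma, $u=1$ if $n\geq3$, and $u^2=1$ if $n=2$. In the latter case $(1-u)/2$ is an idempotent of $\End(S)$. Since $S$ is not a product of two elliptic curves, $u=\pm1$.
\end{proof}

\begin{corollary}
Let $S$ and $\Sigma$ be arbitrary compact complex surfaces and $n\geq2$. If $S$ is not a projective K3 surface, then $S^{[n]}\cong\Sigma^{[n]}$ implies $S\cong\Sigma$. If moreover $S$ is not an abelian surface, every automorphism of $S^{[n]}$ preserves $E$.
\end{corollary}

\begin{proof}
If $S^{[n]}\cong\Sigma^{[n]}$ and $S$ is projective, so is $\Sigma$. For projective surfaces, both statements are theorems of Sarkar \cite{Sarkar}. For the others they follow from Theorem~\ref{th:iso}.
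\end{proof}

\begin{example}
Let $L$ be a line bundle of non-zero degree on an elliptic curve $C$, and let $z\in\IC$ with $0<|z|<1$. The quotient $S$ of the complement of the zero section of $L$ by $z^{\IZ}$ is a primary Kodaira surface, with $C_S=C$ and $G_S=\IC^*/z^{\IZ}$. For all $n\geq2$ we get
$$
\Aut(S^{[n]})\cong\Hom(C,G_S)\rtimes\Aut(S).
$$
This non-K\"ahler manifold has non-natural automorphisms exactly when $C$ and $G_S$ are isogenous.
\end{example}

\begin{example}\label{ex:fourier}
The bound $n\geq5$ in Theorem~\ref{th:dominant} is optimal, because of Lagrange resolvents. For $n=2,3,4$, let $A$ be the group $\IZ/2\IZ$, $\IZ/3\IZ$, $(\IZ/2\IZ)^2$ respectively. Every permutation of $A$ is affine. For $n=2,4$, let $T$ be any non-algebraic two-dimensional torus and $H=\{\pm1\}$. For $n=3$, let $T$ be a non-algebraic two-dimensional torus with a group automorphism of eigenvalues $e^{\pm2i\pi/3}$ (see \cite{Fujiki}), and let $H$ be the group it generates. The formula
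$$
(x_a)_{a\in A}\longmapsto\Big(\sum_{a\in A}\chi(a)\,x_a\Big)_{\chi\in\Hom(A,H)}
$$
defines an isogeny of $T^n$. A permutation of the $x_a$ permutes the coordinates on the right and multiplies them by elements of $H$. If $\Sigma$ is the K3 surface bimeromorphic to $T/H$, we obtain a dominant map $T^{[n]}\mto\Sigma^{[n]}$. One of its coordinates is symmetric in all the variables, so it is neither natural nor of the form \eqref{eq:formula}. Omitting this coordinate gives a dominant map $T^{[n]}\mto\Sigma^{[n-1]}$.

For $n=2$, the map descends to the dominant self-map $\{\pm x,\pm y\}\mapsto\{\pm(x+y),\pm(x-y)\}$ of $\Sigma^{[2]}$, which is not natural. So the bound $n\geq3$ in Proposition~\ref{prop:K3} is optimal as well.
\end{example}

\end{document}
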